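\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\diag}{{\mathrm{diag}}}
\renewcommand{\Re}{{\mathrm{Re}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Poles of Eisenstein series by lengthening a segment]{Poles of Eisenstein series induced from two Speh representations, by lengthening a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ginzburg and Soudry on the poles, in $\Re(s)\geq 0$, of the Eisenstein series attached to $\Delta(\tau,m_1)|\cdot|^s\times\Delta(\tau,m_2)|\cdot|^{-s}$. We show that a pole survives when one of the two inducing segments is lengthened. An unexpected pole would then give, on a large general linear group, a square-integrable automorphic form whose Satake parameters cannot be those of a unitary representation. The same argument shows that the series vanishes at $s=0$ when $m_1=m_2$.
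\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of adeles $\BA$, and fix an irreducible unitary cuspidal automorphic representation $\tau$ of $\GL_n(\BA)$. The Eisenstein series induced from $\tau|\cdot|^{\zeta_1}\times\cdots\times\tau|\cdot|^{\zeta_k}$ have multi-residues at $\zeta=(\frac{k-1}{2},\dots,\frac{1-k}{2})$. These span the Speh representation $\Delta(\tau,k)$ of $\GL_{nk}(\BA)$, constructed by Jacquet \cite{Ja84}. Given $m_1,m_2\geq 1$ and a smooth holomorphic section $f_s$ of
$$
\Delta(\tau,m_1)|\cdot|^s\times\Delta(\tau,m_2)|\cdot|^{-s},
$$
let $E(f_s)$ be the associated Eisenstein series. Our purpose is to give a new proof of the main theorem of Ginzburg and Soudry \cite{GS24}.

\begin{thm}\label{thmA}
As the section varies, $E(f_s)$ has a pole at a point of the half plane $\Re(s)\geq 0$ if and only if this point is one of
$$
s(i)=\frac{m_1+m_2}{4}-\frac{i}{2},\qquad i=0,1,\dots,\min(m_1,m_2)-1.
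$$
Each of these poles is simple.
\end{thm}

Over $\BQ$, the case $n=1$ is due to Hanzer and Mui\'c \cite{HM15}, who studied the cancellations in the constant term. Zhang \cite{Zh22} stated the theorem for all $n$ over $\BQ$; see \cite{GS24} for a gap in his treatment of the local intertwining operators. The proof in \cite{GS24} uses global Bernstein--Zelevinsky derivatives, exchange of roots, Fourier coefficients attached to nilpotent orbits, and the holomorphy of normalized local operators for Speh representations. Boisseau \cite{Bo26} and Hegde \cite{He26} have since pointed out that a description of the poles is already contained, in another form, in the work of M{\oe}glin and Waldspurger \cite[Lemme III.2]{MW89}. There it comes after a long local study of products of Speh representations, on the way to the classification of the residual spectrum. Hegde also indicates a proof through the zeros and poles of cuspidal Eisenstein series, by the method he used in \cite{He24} for unramified degenerate series.

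The proof below uses no result of \cite{MW89}, local or global. It needs no Fourier coefficients and computes no cancellation. Apart from the general theory of Eisenstein series and the construction of $\Delta(\tau,k)$, it requires only the classical properties of the partial $L$-function of $\tau\times\hat\tau$ in $\Re(z)\geq 1$, and the convergence of local intertwining integrals in the same range.

The two Speh representations correspond to segments $[a,b]$ and $[c,d]$, and we may assume that $\Re(a-c)\geq 0$. In Theorem \ref{thm:long} we show that the order of a pole cannot drop when $[c,d]$ is replaced by $[c-1,d]$, and that it grows if $a=c$. This produces the poles $s(i)$. To exclude other poles, and multiple ones, we pass to $[c-N,d]$ with $N$ large. By induction on the length of $[a,b]$, all exponents of the leading Laurent coefficient then begin with $c-N,\dots,c-1$, which makes this coefficient square-integrable. Its Satake parameters are therefore symmetric, and this forces $\Re(a-d)=1$, a case in which the theorem can be read off from the constant term. We also recover the second theorem of \cite{GS24}, which for $m_1=m_2=1$ goes back to Keys and Shahidi \cite{KS88}.

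\begin{thm}\label{thmB}
If $m_1=m_2$, then $E(f_s)$ vanishes at $s=0$ for every section $f_s$.
\end{thm}

Several ingredients have precedents. Excluding a pole because its residue would be square-integrable but not unitary is an idea of Langlands, exploited by Kim and Shahidi \cite{KS99}. Hegde \cite{He26} observes that the theory for $\SL_3$ restricts the poles for $\SL_2$. Ginzburg and Soudry \cite{GS26} compare series with segments of different lengths through their constant terms, taking Theorem \ref{thmA} as known. The open cell argument in Proposition \ref{prop:onto} is of a standard kind, and a similar one is applied to the descent in \cite{GS24}. We do not discuss the nilpotent orbits of the residues, which are also determined in \cite{GS24}.

\medskip
\noindent{\bf Some notation.} We write $P_{k_1,\dots,k_r}$ for the standard parabolic subgroup with blocks of sizes $k_1,\dots,k_r$, and $V_{k_1,\dots,k_r}$ for its unipotent radical; $n^k$ stands for $n,\dots,n$ ($k$ times). Induction is normalized. For $x\in\BC^k$ put
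$$
I(x)=\tau|\cdot|^{x_1}\times\cdots\times\tau|\cdot|^{x_k},
$$
realized as a space of complex valued functions on $\GL_{nk}(\BA)$. The letter $K$ denotes the standard maximal compact subgroup of the adelic group at hand. The letter $S$ denotes a finite set of places containing the archimedean ones and those where $\tau$ ramifies. We put $F_S=\prod_{v\in S}F_v$, $K^S=\prod_{v\notin S}K_v$ and $L^S(z)=L^S(z,\tau\times\hat\tau)$.

A \emph{segment} is a sequence $A=[a,b]=(a,a+1,\dots,b)$ of complex numbers. Its length is $|A|$, and the empty segment $[a,a-1]$ is allowed. We put $\Delta(A)=\Delta(\tau,|A|)|\cdot|^{(a+b)/2}$.

\section{The constant term along $V_{n^m}$}

This section collects the standard facts that we use.

\subsection{Speh representations}
By \cite{Ja84}, $\Delta(A)$ is irreducible and is concentrated on $P_{n^{|A|}}$, that is, its cuspidal components along all other standard parabolic subgroups vanish. The constant term along $V_{n^{|A|}}$ embeds it in $I(A)$. The image is that of the multi-residue of the long intertwining operator on $I(b,\dots,a)$, and we identify $\Delta(A)$ with this image. The long operator can be factored so that its last factor is the long operator of the lower block $\GL_{n(|A|-1)}$. Hence
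\begin{equation}\label{eq:speh}
\Delta([a,b])\subset \tau|\cdot|^a\times\Delta([a+1,b]).
\end{equation}

\subsection{The order of the pole}
Let $A=[a,b]$ and $B=[c,d]$, and let $m=|A|+|B|$. For $t$ near $0$, put
$$
\rho_t(A,B)=\Delta(A+t)\times\Delta(B-t)\subset I(A+t,B-t).
$$
Let $e(A,B)$ be the supremum, over the sections $f_t$ of $\rho_t(A,B)$ holomorphic near $0$, of the order of the pole of $E(f_t)$ at $t=0$. A zero of order $k$ counts as a pole of order $-k$, and a priori $e(A,B)$ may be $+\infty$. If $A$ or $B$ is empty, then $E(f_t)=f_t$ and $e(A,B)=0$.

For the meromorphic continuation with smooth sections, see \cite{La08}. The leading Laurent coefficient has a nonzero projection to some $K$-type, so the supremum may be taken over $K$-finite sections. From now on, sections are $K$-finite unless we say otherwise. Each of them is a finite combination, with holomorphic coefficients, of standard sections (those whose restriction to $K$ does not depend on $t$).

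A \emph{shuffle} of $A$ and $B$ is a permutation $w$ of the $m$ entries of $(A,B)$ that keeps the order within $A$ and within $B$. We view it also as a permutation matrix with $n\times n$ blocks, and denote by $M(w)$ the corresponding global intertwining operator. The constant term of $E(f_t)$ along $V_{n^m}$ is
\begin{equation}\label{eq:ct}
\sum_{w\ \mathrm{shuffle}}M(w)f_t.
\end{equation}
Indeed, in the usual unfolding the double cosets are indexed by the tuples $(k_1,\dots,k_m)$ with $0\leq k_j\leq n$ and $\sum k_j=n|A|$. The term of such a tuple involves the constant term of $\Delta(A)$ along $V_{k_1,\dots,k_m}$, so it vanishes unless every $k_j$ is $0$ or $n$. The remaining tuples are the shuffles.

The series $E(f_t)$ is a multi-residue of cuspidal Eisenstein series induced from $P_{n^m}$. So it is concentrated on $P_{n^m}$, as are its Laurent coefficients, and such a form vanishes if its constant term along $V_{n^m}$ does \cite[I.3.7, II.1.7, IV.1.9]{MW95}. Thus $E(f_t)$ and \eqref{eq:ct} have the same order at $t=0$. We record two further remarks on \eqref{eq:ct}.

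\smallskip
(a) Say that a function has \emph{exponent} $x$ if, under left translation by the center of the Levi part of $P_{n^m}(\BA)$, it is a generalized eigenfunction with the same eigencharacter as $I(x)$. The exponents of an automorphic form are those occurring in its constant term along $V_{n^m}$. The Laurent coefficients of $M(w)f_t$ at $t=0$ have as exponent the shuffled sequence $w(A,B)$. Therefore terms of \eqref{eq:ct} with different sequences $w(A,B)$ cannot cancel.

\smallskip
(b) For $y\in\BC^k$ and $\phi\in I(y)\times\rho_t(A,B)$, put
$$
R\phi(h)=|\det h|^{kn/2}\phi(\diag(I_{kn},h)),\qquad h\in\GL_{nm}(\BA).
$$
Then $R\phi\in\rho_t(A,B)$, and $RM(w)=M(w)R$ for each shuffle $w$ of $A$ and $B$. On the left side, $w$ acts on the last $m$ blocks. Let $\phi_t$ be a holomorphic section of $I(y_t)\times\rho_t(A,B)$, with $y_t$ holomorphic in $t$. Applying $R$ to its translates, we see that $\sum_wM(w)\phi_t$ has a pole of order at most $e(A,B)$.

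\subsection{The intertwining operators}
Let $w$ be a shuffle and let $f_t$ be fixed by $K^S$. The Gindikin--Karpelevich formula gives
\begin{equation}\label{eq:GK}
M(w)f_t=\gamma_w(t)M_S(w)f_t,\qquad
\gamma_w(t)=\prod_{(x,y)}\frac{L^S(x-y+2t)}{L^S(x-y+1+2t)}.
\end{equation}
The product is over the pairs $x\in A$, $y\in B$ whose order is reversed by $w$. The operator $M_S(w)$ is the product of the local intertwining operators at the places of $S$, and it matches the normalized spherical vectors outside $S$.

\begin{lem}\label{lem:op}
Assume that $\Re(x-y)\geq 1$ for all pairs reversed by $w$. Then $M_S(w)$ is holomorphic at $t=0$, and continuous on smooth vectors. The order of the pole of $\gamma_w$ at $t=0$ is exactly the number of these pairs with $x-y=1$. In particular, $\gamma_w(0)\neq0$ if there are none.
\end{lem}

\begin{proof}
Each $\tau_v$ is unitary and generic. So it has the form $\sigma_1|\cdot|^{\theta_1}\times\cdots\times\sigma_r|\cdot|^{\theta_r}$, with $\sigma_j$ tempered and $-\frac12<\theta_j<\frac12$ (see \cite[Sec.~3]{MS04}). The local operator is thus a composition of the operators that exchange $\sigma_j|\cdot|^{x+\theta_j+t}$ and $\sigma_k|\cdot|^{y+\theta_k-t}$. Their integrals converge absolutely near $t=0$, because $\Re(x-y)+\theta_j-\theta_k>0$.

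The assertion on $\gamma_w$ follows from the theorems of Jacquet and Shalika \cite{JS81} and Shahidi \cite{Sh81}: in $\Re(z)\geq1$, the function $L^S(z)$ has no zero, and its only pole is a simple one at $z=1$.
\end{proof}

\subsection{Square-integrable leading terms}

\begin{lem}\label{lem:sym}
Let $\varphi\neq0$ be the leading Laurent coefficient at $t=0$ of $E(f_t)$, where $f_t$ is a section of $\rho_t(A,B)$. Let $\mu$ be the mean of the $m$ entries of $(A,B)$. Assume that every exponent $x$ of $\varphi$ satisfies
\begin{equation}\label{eq:neg}
\Re(x_1-\mu)+\cdots+\Re(x_j-\mu)<0,\qquad 1\leq j<m.
\end{equation}
Then the largest and the smallest real part of an entry of $(A,B)$ add up to $2\Re(\mu)$.
\end{lem}

\begin{proof}
The form $\varphi'=\varphi|\det|^{-\mu}$ has a unitary central character. Condition \eqref{eq:neg} is Langlands' criterion \cite[I.4.11]{MW95} for $\varphi'$ to be square-integrable modulo the center.

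Take a finite place $v$ where $\tau$ and $f_t$ are unramified. Let $q$ be the order of the residue field, and let $\alpha_1,\dots,\alpha_n$ be the Satake parameters of $\tau_v$. Since $\varphi$ is the leading coefficient, $\varphi'$ is a Hecke eigenfunction at $v$. Its Satake parameters are the numbers $\alpha_jq^{\mu-u}$, where $u$ runs over the entries of $(A,B)$. The parameters of a Hecke eigenvector in a unitary representation are stable under $z\mapsto1/\bar z$, so their largest and smallest absolute values have product $1$. Apply this to $\varphi'$ and to $\tau_v$, and divide the two equalities.
\end{proof}

\section{Lengthening the second segment}

In this section $A=[a,b]$ is nonempty, $B=[c,d]$, and $\Re(a-c)\geq0$. Put $B^+=[c-1,d]$. Let $\epsilon=1$ if $a=c$, and $\epsilon=0$ otherwise.

Let $w_1$ be the shuffle that takes $(A,B^+)$ to $(c-1,A,B)$, by moving only the first entry of $B^+$. If $f_t$ is a section of $\rho_t(A,B^+)$, then \eqref{eq:speh} shows that $M(w_1)f_t$ lies in $\tau|\cdot|^{c-1-t}\times\rho_t(A,B)$. Define
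$$
U_t:\rho_t(A,B^+)\to\rho_t(A,B),\qquad U_t=t^{\epsilon}RM(w_1).
$$
By Lemma \ref{lem:op}, $U_t$ is holomorphic at $t=0$, and $t^\epsilon\gamma_{w_1}(t)$ has a nonzero value $\gamma$ there. Up to a twist by a power of $|\det|$, the map $U_t$ is equivariant for $\GL_{nm}$, embedded by $h\mapsto\diag(I_n,h)$.

\begin{prop}\label{prop:onto}
Near $t=0$, every holomorphic section of $\rho_t(A,B)$ equals $U_tf_t$ for some holomorphic section $f_t$ of $\rho_t(A,B^+)$.
\end{prop}

\begin{proof}
It is enough to show that $U_0$ is onto. Indeed, fix finitely many $K$-types of $\GL_{nm}(\BA)$. They span a finite dimensional subspace of $\rho_t(A,B)$. Choose standard sections $f_t^j$, of these types under $\diag(I_n,K)$, such that the $U_0f_0^j$ form a basis of this subspace at $t=0$. Then the $U_tf^j_t$ form a basis for all small $t$.

Suppose that $U_0$ is not onto. View the induced representations as spaces of functions with values in the inducing representations. By admissibility, the image of $U_0$ is annihilated by a nonzero $K$-finite vector $f^\vee$ of the contragredient $\Delta(A)^\vee\times\Delta(B)^\vee$. Translating by $K$, we may assume that $f^\vee(1)\neq0$. By continuity, $\langle U_0f,f^\vee\rangle=0$ for all smooth $f$.

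By \eqref{eq:speh}, $R$ also defines a nonzero map $\Delta(B^+)\to\Delta(B)$, which is onto because $\Delta(B)$ is irreducible. So there is $\xi\in\Delta(A)\otimes\Delta(B^+)$ such that $\xi'=(1\otimes R)\xi$ satisfies $\langle\xi',f^\vee(1)\rangle\neq0$. Take $S$ so large that $\xi$ and $f^\vee$ are unramified outside $S$. For matrices $X,Y$ over $F_S$, put
$$
u(X,Y)=\begin{pmatrix}I_{n|A|}&&\\X&I_n&\\Y&0&I_{n|B|}\end{pmatrix},\qquad
u(Y)=\begin{pmatrix}I_{n|A|}&\\Y&I_{n|B|}\end{pmatrix}.
$$
The matrices $u(X,Y)$ form the unipotent radical opposite to $P_{n|A|,n|B^+|}(F_S)$. Given a smooth compactly supported function $\Phi(X,Y)$, there is thus a smooth $K^S$-fixed vector $f\in\rho_0(A,B^+)$, supported at $S$ in the translate by $w_1^{-1}$ of the open cell, such that
$$
f(u(X,Y)w_1^{-1})=\Phi(X,Y)\,\xi.
$$
We have $M_S(w_1)f(g)=\int f(u(X,0)w_1^{-1}g)\,dX$ and $w_1^{-1}\diag(I_n,u(Y))w_1=u(0,Y)$. Hence \eqref{eq:GK} gives
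$$
U_0f(u(Y))=\gamma\int\Phi(X,Y)\,dX\cdot\xi'.
$$
Up to a nonzero constant, the pairing of two $K^S$-fixed vectors is given by integration over the matrices $u(Y)$. Therefore
$$
\iint\Phi(X,Y)\,\langle\xi',f^\vee(u(Y))\rangle\,dX\,dY=0
$$
for all $\Phi$. This contradicts $\langle\xi',f^\vee(1)\rangle\neq0$.
\end{proof}

\begin{thm}\label{thm:long}
We have $e(A,B^+)\geq e(A,B)+\epsilon$.
\end{thm}

\begin{proof}
Let $f_t$ be a holomorphic section of $\rho_t(A,B^+)$. A shuffle of $A$ and $B^+$ begins either with $a$ or with $c-1$, and $a\neq c-1$. Those of the second kind are the products $ww_1$, where $w$ is a shuffle of $A$ and $B$. By (a), the order of the pole of $E(f_t)$ is at least that of $\sum_wM(w)M(w_1)f_t$. By (b), $R$ takes this sum to
$$
t^{-\epsilon}\sum_wM(w)U_tf_t,
$$
which is the constant term of $t^{-\epsilon}E(U_tf_t)$. By Proposition \ref{prop:onto}, $U_tf_t$ is an arbitrary holomorphic section of $\rho_t(A,B)$.
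\end{proof}

\section{The poles of $E(f_s)$ in $\Re(s)\geq0$}

Let $J$ be the antidiagonal permutation matrix. Composition with $g\mapsto J\,{}^tg^{-1}J$ turns the Eisenstein series of Theorem \ref{thmA} into those attached to $\Delta(\hat\tau,m_2)|\cdot|^s\times\Delta(\hat\tau,m_1)|\cdot|^{-s}$. So we may assume that $m_1\leq m_2$. The maximal order of the pole at a point $s$ is $e(A,B)$, where
\begin{equation}\label{eq:AB}
A=[a,b]=[\tfrac{1-m_1}{2}+s,\tfrac{m_1-1}{2}+s],\qquad
B=[c,d]=[\tfrac{1-m_2}{2}-s,\tfrac{m_2-1}{2}-s].
\end{equation}
Here
$$
a-c=2s+\tfrac{m_2-m_1}{2},\qquad d+1-a=\tfrac{m_1+m_2}{2}-2s.
$$
Thus $\Re(s)\geq0$ implies $\Re(a-c)\geq0$. Moreover, $d+1$ is an entry of $A$ if and only if $s=s(i)$ for some $0\leq i\leq m_1-1$. Theorem \ref{thmA} therefore follows from Theorems \ref{thm:exist} and \ref{thm:bound} below.

\subsection{The points $s(i)$ are poles}

\begin{thm}\label{thm:exist}
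Let $A,B$ be as in \eqref{eq:AB}, with $s=s(i)$ and $0\leq i\leq m_1-1$. Then $e(A,B)\geq1$.
\end{thm}

\begin{proof}
We have $a-c=m_2-i\geq1$ and $b-d=m_1-i\geq 1$. Let $B'=[a,d]$, a segment of length $i$. Apply Theorem \ref{thm:long} repeatedly to lengthen $B'$ to $B$. At the first step $\epsilon=1$, so $e(A,B)\geq e(A,B')+1$.

The number $b$ is not an entry of $B'$. So a shuffle of $A$ and $B'$ that has $b$ in place $m_1$ has all of $A$ in the first $m_1$ places, and is the identity. By (a), the term $f_t$ in \eqref{eq:ct} is not cancelled. Hence $e(A,B')\geq0$.
\end{proof}

\subsection{The poles are simple, and the list is complete}

\begin{thm}\label{thm:bound}
Let $A=[a,b]$ and $B=[c,d]$ be segments, with $B$ nonempty and $\Re(a-c)\geq0$. Put $\kappa=1$ if $d+1\in A$, and $\kappa=0$ otherwise. Then $e(A,B)\leq\kappa$.
\end{thm}

\begin{proof}
We use induction on $|A|$, the case $|A|=0$ being clear. Let $A$ be nonempty.

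Suppose first that $\Re(a-d)=1$. Then $\Re(x-y)\geq1$ for all $x\in A$ and $y\in B$. The equality $x-y=1$ can hold only for $(x,y)=(a,d)$, and then $\kappa=1$. By Lemma \ref{lem:op}, each term of \eqref{eq:ct} has a pole of order at most $\kappa$, and we are done.

Now assume that $e(A,B)>\kappa$. We will show that $\Re(a-d)=1$, contrary to what was just proved. For $N\geq1$ put $B_N=[c-N,d]$. By Theorem \ref{thm:long}, there is a holomorphic section $f_t$ of $\rho_t(A,B_N)$ such that $E(f_t)$ has a pole of order greater than $\kappa$. Let $\varphi_N$ be the leading Laurent coefficient.

\smallskip
\emph{Step 1. Every exponent of $\varphi_N$ begins with $c-N,\dots,c-1$.}
Fix $0\leq j<N$, and consider the shuffles of $A$ and $B_N$ that put the first entry of $A$ in place $j+1$. They are the products $ww_j$, where $w_j$ moves the first $j$ entries of $B_N$ in front of $A$, and $w$ is a shuffle of $[a+1,b]$ and $B_{N-j}$. The pairs reversed by $w_j$ satisfy $\Re(x-y)\geq2$. By Lemma \ref{lem:op} and \eqref{eq:speh}, $M(w_j)f_t$ is a holomorphic section of
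$$
I(c-N-t,\dots,c-N+j-1-t,\,a+t)\times\rho_t([a+1,b],B_{N-j}).
$$
By (b) and the induction hypothesis, $\sum_wM(w)M(w_j)f_t$ has a pole of order at most $e([a+1,b],B_{N-j})\leq\kappa$. So these shuffles, taken together, contribute nothing to the constant term of $\varphi_N$. All other shuffles begin with the first $N$ entries of $B_N$.

\smallskip
\emph{Step 2. For large $N$, the exponents of $\varphi_N$ satisfy \eqref{eq:neg}.}
Let $\beta_N=\frac{c-N+d}{2}$ be the mean of $B_N$, and let $\mu_N$ be the mean of $(A,B_N)$. Then
\begin{equation}\label{eq:mean}
\mu_N-\beta_N=\frac{|A|}{|A|+|B|+N}\Big(\frac{a+b}{2}-\beta_N\Big)\longrightarrow\frac{|A|}{2}\qquad(N\to\infty).
\end{equation}
In particular, $\Re(\mu_N)<\Re(c)$ for large $N$. Let $x$ be an exponent of $\varphi_N$. By Step 1, the numbers $\Re(x_j-\mu_N)$ increase for $j\leq N$. They are positive for $j>N$, because all entries of $A$ and $B$ have real part at least $\Re(c)$. So they are first negative and then positive, with at most one zero in between. Their sum is $0$, so all proper partial sums are negative.

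\smallskip
\emph{Step 3. Conclusion.}
For all large $N$, Lemma \ref{lem:sym} now gives
$$
\max(\Re(b),\Re(d))+\Re(c)-N=2\Re(\mu_N),
$$
that is, $\max(\Re(b-d),0)=2\Re(\mu_N-\beta_N)$. Letting $N\to\infty$ and using \eqref{eq:mean}, we get $\Re(b-d)=|A|$. Since $b=a+|A|-1$, this says that $\Re(a-d)=1$.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{The value at $s=0$ when $m_1=m_2$}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $m_1=m_2$ and $s=0$, the segments \eqref{eq:AB} are both equal to $A=[a,b]$. Since $b+1\notin A$, Theorems \ref{thm:long} and \ref{thm:bound} give
$$
e(A,A)+1\leq e(A,[a-1,b])\leq0.
$$
Hence $e(A,A)\leq-1$, which means that every $E(f_s)$ vanishes at $s=0$.
\end{proof}

\end{document}
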